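# Cosmographic Constraints on Spatial Curvature and Cosmic Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosmographic tests of dark energy usually assume a flat universe, because the luminosity distance measures only a combination of jerk and curvature. We show that this assumption can be removed for wide classes of models. For mixtures of arbitrarily many fluids with constant barotropic factors in $[-1,1]$, we find at every order the exact interval of curvatures that the cosmographic series allows. Five coefficients single out flat $\Lambda$CDM with $0.201\le\Omega_m<8/9$ among all such mixtures, flat or curved, whereas four do not. For $\Lambda$CDM, $\omega$CDM with $-1\le\omega<-1/3$, and almost every finite mixture with accelerating and decelerating components, distances at finitely many redshifts fix the curvature and the Hubble rate with an error linear in the distance error. The complete series fixes the curvature of the Chevallier–Polarsky–Linder, flat Chaplygin and flat Dvali–Gabadadze–Porrati models within a much larger class, with no positivity assumption. Finally, we characterize all exact curvature degeneracies between finite sums of fluids.

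## 1. Introduction

The accelerated expansion of the universe is commonly attributed to dark energy (DE), for which many competing models exist. Cosmography compares them through the Taylor coefficients of the luminosity distance $d_L$, which define the cosmographic series (CS). Capozziello, De Laurentis, Luongo and Ruggeri [1] used the CS as a selection criterion for a list of DE models, and found $\Lambda$CDM and $\omega$CDM to be favored. Their criterion rests on spatial flatness. They imposed it because the cubic term of $d_L$ contains the jerk only in combination with the curvature.

The difficulty goes back to Weinberg [2]. If the expansion history is arbitrary, a given distance law can be reproduced with any curvature (see also [3,4]). Visser [5] observed that higher orders do not help, since each one brings a new unknown. Shafieloo and Linder [6] showed that a wide range of curvatures reproduces the distances of flat $\Lambda$CDM even when the DE density is required to be positive.

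Two remedies are in use. The first adds independent measurements of the Hubble rate [7], as in recent non-parametric analyses [8,9]. The second restricts DE to a family with few parameters [10]. Caldwell and Kamionkowski [11] noted that a further coefficient may then isolate the curvature, and that more coefficients are needed as the family grows.

We show that distances alone fix the curvature in infinite-dimensional families of models, and that the order needed can be independent of the number of competing fluids. Our main results are the following.

- For mixtures of fluids, we give a necessary and sufficient selection criterion at every order, with free curvature (Theorem 1). It yields explicit two-sided bounds on the curvature (Theorem 2).
- Generic mixtures, and five of the models considered in [1], cannot be imitated by any finitely branched model of different curvature (Theorems 3 and 4).
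- For such mixtures the allowed curvatures shrink to the true value. If the true number of fluids is finite, this happens at a finite order and is stable under errors (Theorems 5 and 6).
- The exact degeneracies between finite sums of fluids admit a complete description (Theorem 7).

The closest earlier work is Section 5 of [5]. It relates the CS of a mixture to the moments of its barotropic factors and notes that their variance is non-negative, but does not use this to bound the curvature. Our use of non-negative polynomials vanishing on the atoms of a measure is classical [12], and is familiar in super-resolution [13,14]. The use of periods to detect infinite branching is also classical.

The paper is organized as follows. In Section 2 we formulate cosmography with free curvature. In Section 3 we derive the selection criterion, and in Section 4 we apply it to $\Lambda$CDM. Sections 5 and 6 deal with the complete series. Section 7 treats convergence and stability, and Section 8 the residual degeneracies. Section 9 contains conclusions and perspectives.

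## 2. Cosmography without the Flatness Assumption

We set $c=1$ and write
$$N=\ln(1+z),\qquad F=\mathcal E^2=\frac{\mathcal H^2}{\mathcal H_0^2},\qquad \kappa=\Omega_k=-\frac{k}{a_0^2\mathcal H_0^2},\qquad D=\frac{\mathcal H_0d_L}{1+z}.$$
Primes denote $d/dN$. A *model* is a pair $(F,\kappa)$, with $F$ real analytic near $N=0$ and $F(0)=1$. Its distance law is
$$D=\frac{\sinh(\sqrt\kappa\,\chi)}{\sqrt\kappa},\qquad \chi=\int_0^N\frac{e^{N}\,dN}{\mathcal E},\tag{1}$$
with $D=\chi$ when $\kappa=0$. Differentiation gives the well-known relation $FD'^2=e^{2N}(1+\kappa D^2)$ [3,7]. We write it as
$$F=A+\kappa B,\qquad A=\frac{e^{2N}}{D'^2},\qquad B=AD^2 .\tag{2}$$
The functions $A$ and $B$ depend only on the observed distances, and $\kappa$ enters linearly. The total density of the fluids, in units of the present critical density, is
$$\rho=F-\kappa e^{2N}=A+\kappa G,\qquad G=B-e^{2N}.\tag{3}$$

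Let $q,j,s,l$ be the deceleration, jerk, snap and lerk of the flat model with distance law $D$, where $l=a^{-1}\mathcal H^{-5}d^5a/dt^5$. Their present values are the numbers returned by a fit that assumes flatness. Since $A$ is the squared Hubble rate of that model,
$$A'=2(1+q)A,\quad q'=j-q-2q^2,\quad j'=-s-(2+3q)j,\quad s'=-l-(3+4q)s .$$
The derivatives $a_k=A^{(k)}(0)$ follow, with all parameters evaluated today (from now on $a_0$ denotes $A(0)$):
$$\begin{aligned}a_0&=1,\qquad a_1=2+2q,\qquad a_2=4+6q+2j,\\ a_3&=8+14q+6j-2qj-2s,\\ a_4&=16+30q+14j-4qj+6q^2j-2j^2-4s+6qs+2l .\end{aligned}\tag{4}$$

Moreover, $B=h^2$, where $h=D\sqrt A$ obeys $h'=e^N+(1+q)h$ and $h(0)=0$. The first three derivatives of $h$ today are $1$, $2+q$ and $3+q-3q^2+2j$. Hence the derivatives $g_k=G^{(k)}(0)$ are
$$g_0=-1,\quad g_1=g_2=-2,\quad g_3=4+6q,\quad g_4=32+32q-18q^2+16j .\tag{5}$$
In terms of the true parameters, Equation (2) gives $q=q_0$, $j=j_0-\kappa$ and $s=s_0+(3+4q_0)\kappa$, in agreement with [5].

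We say that a model *fits the CS to order $n$* if it reproduces $D$ through the term $N^{n+1}$. The orders $n=2,3,4$ are those of jerk, snap and lerk. At fixed $\kappa$, Equation (2) determines $D^{(k+1)}(0)$ recursively from $F(0),\dots,F^{(k)}(0)$, and conversely. Therefore a model fits the CS to order $n$ if and only if
$$\rho^{(k)}(0)=m_k(\kappa):=a_k+\kappa g_k,\qquad 0\le k\le n .\tag{6}$$

## 3. A Selection Criterion for Mixtures of Cosmic Fluids

A separately conserved fluid with constant barotropic factor $\omega$ has density proportional to $e^{\sigma N}$, where $\sigma=3(1+\omega)$. The dominant energy condition requires a non-negative density and $0\le\sigma\le6$. Accordingly, a *mixture* is a model with
$$\rho=\int_{[0,6]}e^{\sigma N}\,d\mu(\sigma),\tag{7}$$
where $\mu$ is a non-negative measure of total mass $1-\kappa$. The mixture is *finite* if $\mu$ consists of finitely many atoms. We allow continuous spectra, and also a fluid with $\omega=-1/3$, which imitates curvature in the Friedmann equation.

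Let $K_n$ be the set of curvatures of all mixtures that fit a given CS to order $n$.

**Theorem 1.** *A value $\kappa$ belongs to $K_n$ if and only if the following two matrices, built from $m_k=a_k+\kappa g_k$, are positive semidefinite:*
$$\begin{aligned}&(m_{i+k})_{i,k=0}^{r},\quad (6m_{i+k+1}-m_{i+k+2})_{i,k=0}^{r-1}&&\text{if } n=2r,\\ &(m_{i+k+1})_{i,k=0}^{r},\quad (6m_{i+k}-m_{i+k+1})_{i,k=0}^{r}&&\text{if } n=2r+1.\end{aligned}\tag{8}$$
*The sets $K_n$ are nested closed intervals, possibly empty, and $K_n\subset[q-j,1]$ for $n\ge2$.*

*Proof.* By Equations (6) and (7), $\kappa\in K_n$ exactly when $m_0,\dots,m_n$ are the moments of a non-negative measure on $[0,6]$. The solution of the truncated Hausdorff moment problem [12] states that this is equivalent to the positivity of the matrices (8). These matrices are affine in $\kappa$, so $K_n$ is closed and convex. Finally, $m_0=1-\kappa\ge0$ and $\int(\sigma-2)^2d\mu=2(\kappa+j-q)\ge0$. ∎

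An empty $K_n$ excludes every mixture at once, whatever its curvature and number of components.

## 4. The $\Lambda$CDM Model

We measure departures from flat $\Lambda$CDM by
$$\delta j=j-1,\qquad \delta s=s+2+3q,\qquad \delta l=l-9-14q-6q^2 .$$
All three vanish in that model, for which $q=\frac32\Omega_m-1$.

**Theorem 2.** *Every mixture satisfies*
$$(1-3q)\,\kappa\le-\delta s-(3+q)\,\delta j,\tag{9}$$
$$(8j-5-2q-9q^2)\,\kappa\ge-\delta l-(4+3q)\,\delta s-(3q^2+4q-3-j)\,\delta j .\tag{10}$$
*Both are equalities for $\Lambda$CDM with any curvature. Suppose that $\mathcal H_0,q,j,s,l$ are those of flat $\Lambda$CDM with*
$$0.2006\ldots=\frac{16-4\sqrt7}{27}<\Omega_m<\frac89 .\tag{11}$$
*Then that model is the only mixture that fits them. The parameters $\mathcal H_0,q,j,s$ alone are also fitted by closed mixtures.*

*Proof.* The polynomials $\sigma(\sigma-3)^2$ and $\sigma^2(\sigma-3)^2$ are non-negative for $\sigma\ge0$. Their integrals against $\mu$ are $m_3-6m_2+9m_1$ and $m_4-6m_3+9m_2$. Equations (4)–(6) give
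$$\tfrac12\int\sigma(\sigma-3)^2d\mu=-\delta s-(3+q)\delta j-(1-3q)\kappa,$$
$$\tfrac12\int\sigma^2(\sigma-3)^2d\mu=\delta l+(4+3q)\delta s+(3q^2+4q-3-j)\delta j+(8j-5-2q-9q^2)\kappa .$$
This proves (9) and (10). Both integrals vanish when $\mu$ is supported on $\{0,3\}$.

For the CS of flat $\Lambda$CDM, the inequalities become
$$(1-3q)\kappa\le0,\qquad(3-2q-9q^2)\kappa\ge0 .$$
Both coefficients are positive in the range (11), so $\kappa=0$. The integrals then vanish, which confines $\mu$ to $\{0,3\}$. The two densities are fixed by $m_0$ and $m_1$.

At order $n=3$ we have $m_1=3\Omega_m-2\kappa$, $m_2=9\Omega_m-2\kappa$ and $m_3=27\Omega_m+(9\Omega_m-2)\kappa$. The first matrix in (8) has determinant
$$3\Omega_m\kappa\,(9\Omega_m-8-6\kappa),$$
and is positive definite for small $\kappa<0$. The second is positive definite at $\kappa=0$, because $\mu$ has two atoms below $\sigma=6$, and it remains so nearby. By Theorem 1, $K_3$ contains all sufficiently small negative $\kappa$. ∎

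Thus the lerk is exactly the order at which the degeneracy disappears. The bounds (9) and (10) do not use the restriction $\omega\le1$.

Radiation changes the conclusion very little. For a flat universe with radiation density $\Omega_r$, the right sides of (9) and (10) equal $2\Omega_r$ and $-8\Omega_r$. For $\Omega_m=0.3$ and small $\Omega_r$, every competing mixture then has $-5.8\,\Omega_r\lesssim\kappa\lesssim0.76\,\Omega_r$.

## 5. Curvature from the Complete Cosmographic Series

We now drop positivity and enlarge the class of competitors. A function analytic near $N=0$ is *finitely branched* if it is a root of a non-zero polynomial whose coefficients are meromorphic on the whole complex $N$ plane. Such functions, together with their quotients, form a field closed under differentiation. A model is finitely branched if its $F$ is.

This class contains all mixtures, and all finite sums of fluids with densities of either sign. It contains the Chevallier–Polarsky–Linder (CPL), Chaplygin and Dvali–Gabadadze–Porrati (DGP) models, and $\alpha$DGP with rational $\alpha$. It also contains every polynomial or Padé form of $\mathcal H$ or $d_L$ in $z$, $z/(1+z)$ or $N$.

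We call a finitely branched model *rigid* if $D^2$ is not finitely branched.

**Lemma 1.** *A rigid model is the only finitely branched model with its complete CS. A non-rigid one shares its CS with a finitely branched model of every curvature.*

*Proof.* Suppose that $(F_1,\kappa_1)$ and $(F_2,\kappa_2)$ have the same $D$. If $\kappa_1=\kappa_2$, Equation (2) gives $F_1=F_2$. Otherwise it gives
$$B=\frac{F_1-F_2}{\kappa_1-\kappa_2},\qquad A=F_1-\kappa_1B,\qquad D^2=\frac BA,\tag{12}$$
so $D^2$ is finitely branched. Conversely, if $u=D^2$ is finitely branched, then so are $A=4e^{2N}u/u'^2$ and $A+\kappa Au$, for every $\kappa$. ∎

To test rigidity, consider closed paths from $N=0$ along which $\mathcal E$ continues analytically, has no zeros, and returns to itself. The integrals of $d\chi=e^NdN/\mathcal E$ along these paths form an additive group $\Pi$, the group of *periods*.

**Lemma 2.** *If the model is not rigid, then $\Pi=\{0\}$ for $\kappa=0$, and $\Pi\subset\frac{i\pi}{M\sqrt\kappa}\mathbb Z$ for some integer $M\geq1$ for $\kappa\ne0$.*

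*Proof.* Continuation along a path with period $p$ replaces $\chi$ by $\chi+p$ in Equation (1). All the resulting functions $D^2$ are roots of one polynomial, so there are finitely many of them. Two periods give the same function only if they are equal, when $\kappa=0$, or differ by a multiple of $i\pi/\sqrt\kappa$, when $\kappa\neq0$. Hence $\Pi$ is finite in the first case, and therefore trivial. In the second case it is finite modulo $i\pi/\sqrt\kappa$. ∎

**Theorem 3.** *Let $F=\int e^{\sigma N}d\nu(\sigma)$, curvature term included, where $\nu$ is a signed measure with compact support. Suppose that the extreme points of the support are atoms $\sigma_-<2<\sigma_+$, and that all complex zeros of $F$ are simple. Then $\Pi$ is not contained in any real line through the origin. In particular, the model is rigid for every $\kappa$.*

*Proof.* By dominated convergence, $e^{-\sigma_\pm N}F$ tends to a non-zero constant as $\operatorname{Re}N\to\pm\infty$, uniformly in $\operatorname{Im}N$. The entire function $F$ has a zero, since otherwise Hadamard's theorem would make it a single exponential. The Riemann surface $Y$ of $\mathcal E=\sqrt F$ is therefore connected. Since the zeros are simple, $d\chi$ is holomorphic on $Y$.

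Suppose that $\Pi\subset e^{i\varphi}\mathbb R$. Then $v=\operatorname{Im}(e^{-i\varphi}\chi)$ is a single-valued, non-constant harmonic function on $Y$. We show that it is bounded.

Choose $X$ such that $|F|\ge c\,e^{\sigma_\pm\operatorname{Re}N}$ for $\pm\operatorname{Re}N\ge X$, with $c>0$. Over each of these half-planes, $Y$ consists of two copies of the half-plane. On each copy $d\chi/dN$ decays exponentially, because $\sigma_-<2<\sigma_+$. Integration along horizontal rays gives a bounded primitive, so $v$ is bounded there.

Next, there is a constant $c'>0$ such that every interval $[k,k+1]$, $k\in\mathbb Z$, contains a point $y_k$ with
$$|F(\xi+iy_k)|\ge c'\qquad(-X\le\xi\le X).$$
Indeed, the translates $F(N+ik)$ are locally uniformly bounded, and bounded away from zero at $N=X$. If no such $c'$ existed, a subsequence of them would converge to a non-zero entire function with a zero on every segment $[-X,X]+iy$, $0\le y\le1$. This is impossible.

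Integrating from the right half-plane, we find that $v$ is uniformly bounded over all the segments $[-X,X]+iy_k$. The maximum principle bounds it over the rectangles between them. Hence $v$ is bounded on $Y$.

The larger of the two values of $v$ above $N$ is then a bounded subharmonic function on the plane, and so is constant. Thus $v$ attains its maximum on $Y$ and is constant, a contradiction. Rigidity follows from Lemma 2. ∎

The condition $\sigma_-<2<\sigma_+$ says that accelerating and decelerating fluids are both present. The condition on the zeros is generic. In fact, $F_1+\Omega e^{\sigma N}$ has a multiple zero only if $-\Omega$ is one of the countably many critical values of $e^{-\sigma N}F_1$. Thus, for any finite list of barotropic factors on both sides of $-1/3$, almost every choice of densities is rigid. This holds both with free curvature and within the flat models.

## 6. Dark Energy Cosmological Models

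For the standard models the exceptional parameters can be controlled. We use the Hubble rates given in [1], adding $\kappa(1+z)^2$ to $F$ in the curved cases.

**Theorem 4.** *The following models are rigid:*

1. *$\Lambda$CDM and $\omega$CDM, with $\Omega_m,\Omega_{DE}>0$, $\omega<-1/3$ and any curvature;*
2. *CPL, with $\Omega_m,\Omega_{DE}>0$, $\omega_1\ne0$, and any $\omega_0$ and curvature;*
3. *the flat Chaplygin gas, with $0<\Omega_b,A_c<1$ and $\Omega_b^2\ne(1-\Omega_b)^2(1-A_c)$, where $A_c$ is the Chaplygin constant;*
4. *the flat DGP model, with $0<\Omega_m<1$.*

We prove each case in turn, writing $x=1+z$.

### 6.1. The $\Lambda$CDM and Quintessence Models

Here $F=\Omega_me^{3N}+\kappa e^{2N}+\Omega_{DE}e^{\sigma N}$ with $\sigma<2$. If all zeros are simple, Theorem 3 applies.

Otherwise, let $T_3,T_2,T_\sigma$ be the values of the three terms at a multiple zero. The equations $F=F'=0$ give $T_3=(2-\sigma)T_\sigma$ and $T_2=-(3-\sigma)T_\sigma$. Hence $\kappa\ne0$, and
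$$F''=(2-\sigma)(3-\sigma)T_\sigma=-(2-\sigma)\kappa e^{2N}\ne0 .$$
The zero is therefore double, and $d\chi$ has a simple pole there. Its residue $r$ satisfies
$$\kappa r^2=\frac{2\kappa e^{2N}}{F''}=-\frac{2}{2-\sigma}<0 .$$
Since $2\pi ir$ is a period, a non-rigid model would have $r\sqrt\kappa$ rational, by Lemma 2. This contradicts $\kappa r^2<0$.

### 6.2. The Chevallier–Polarsky–Linder Parameterization

In terms of $a=e^{-N}$ we have $d\chi=-da/(a^2\mathcal E)$ and
$$F=\Phi(a)+\Omega_{DE}\,a^{-3(1+\omega_0+\omega_1)}e^{-3\omega_1(1-a)},\qquad\Phi=\Omega_ma^{-3}+\kappa a^{-2}.$$
For large $a$ in the upper half-plane we can write $F=\Phi\,(1-e^\psi)$, where
$$\psi=3\omega_1a+c_1\ln a+c_2+O(1/a)$$
with constants $c_1,c_2$. By contraction, the equation $\psi=2\pi in\operatorname{sgn}\omega_1$ has, for large $n$, a solution $\zeta_n=2\pi in/(3|\omega_1|)+O(\ln n)$. Since $d\psi/da\to3\omega_1$, the variable $y=\psi-\psi(\zeta_n)$ is a local coordinate on $|y|<10$.

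Take a fixed thin contour around the segment $[0,2\pi i]$ of the $y$ plane. It encloses two simple zeros of $F$, so $\mathcal E$ returns to itself. Put $t=\sqrt{1-e^y}$. As $y$ runs along the segment, $t$ makes one loop around $t=1$ in the right half-plane. Therefore
$$\oint\frac{dy}{\sqrt{1-e^y}}=\pm2\oint\frac{2\,dt}{1-t^2}=\pm4\pi i .$$
The corresponding period is
$$p_n=\pm\frac{4\pi i\,(1+o(1))}{3\omega_1\zeta_n^2\sqrt{\Phi(\zeta_n)}} .$$
For large $n$ it is non-zero, and it is $O(n^{-1/2})$. Thus $\Pi$ is not discrete, and Lemma 2 gives rigidity.

### 6.3. The Chaplygin Gas

Here $F=\Omega_bx^3+(1-\Omega_b)y$, with $y^2=A_c+(1-A_c)x^6$. The product of the two values of $F$ above $x$ is
$$\big[\Omega_b^2-(1-\Omega_b)^2(1-A_c)\big]x^6-(1-\Omega_b)^2A_c .$$
So the zeros of $F$ are simple and occur where $y\ne0$. Moreover, $F$ grows like $x^3$ on both branches. Hence $dx/\mathcal E$ is a non-zero holomorphic differential on the compact Riemann surface of $\mathcal E$, and has a non-zero period.

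The surface is unramified over $x=0$. Adding small circles around a point above $x=0$, we can make the winding number of the path about $x=0$ vanish without changing the period. The path then closes in the $N$ plane. Thus $\Pi\ne\{0\}$, and Lemma 2 gives rigidity.

### 6.4. The Dvali–Gabadadze–Porrati Model

Here $\mathcal E=y+b$, with $y^2=\Omega_mx^3+b^2$ and $b=(1-\Omega_m)/2$. Direct differentiation shows that
$$\frac{dx}{\mathcal E}=d\left(\frac{b-y}{2\Omega_mx^2}\right)+\frac34\,\frac{dx}{y}.$$
The first term has no periods. The second has a non-zero period, by Theorem 3 applied to $y^2/y(0)^2$, where $y(0)$ is the value at $N=0$. Lemma 2 again gives rigidity, which completes the proof of Theorem 4. ∎

## 7. Convergence and Stability of the Cosmographic Test

Rigidity concerns the complete series. Combined with positivity, it also controls finite and inexact data.

Let the true universe be a rigid mixture $(\mu_*,\kappa_*)$, with functions $F_*,D_*,G_*$. Then $G_*$ is not entire. Otherwise $B$ and $A=F_*-\kappa_*B$ would be entire, and $D_*^2=B/A$ would be meromorphic. Let $R<\infty$ be the radius of convergence of $G_*$ at $N=0$, and define a linear functional on polynomials by
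$$L(Q)=\big[Q(d/dN)\,G_*\big](0).$$
If a mixture $(\mu,\kappa)$ fits the true CS to order $n$, Equation (6) gives
$$\int Q\,d(\mu-\mu_*)=(\kappa-\kappa_*)\,L(Q),\qquad\deg Q\le n .\tag{13}$$

**Theorem 5.** *For a rigid mixture, the intervals $K_n$ shrink to $\{\kappa_*\}$. For every $R'>R$ and infinitely many $n$,*
$$\max_{\kappa\in K_n}|\kappa-\kappa_*|\le2(1+j-q)\,\frac{(3R')^n}{n!}.$$

*Proof.* Take $Q=(\sigma-3)^n$ in Equation (13), with $n\ge2$. By Theorem 1, both measures have mass at most $1+j-q$. The left side is therefore at most $2(1+j-q)3^n$ in modulus.

On the right side, $L(Q)$ is the $n$-th derivative of $e^{-3N}G_*$ at $N=0$. By the Cauchy–Hadamard formula, its modulus exceeds $n!/R'^n$ for infinitely many $n$. This proves the bound, and convergence follows because the intervals are nested. ∎

**Theorem 6.** *Let the true universe be a finite rigid mixture.*

*(a) There is an order $n$ at which no other mixture, finite or not, fits its CS.*

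*(b) Suppose also that $\kappa_*\ge-1$ and that $F_*>0$ on $[0,z_{\max}]$. Let $z_1,z_2,\dots$ be dense in that interval. There are finite $M$ and $C$ such that every mixture with $\kappa\ge-1$ and $F>0$ on $[0,z_{\max}]$ satisfies*
$$|\kappa-\kappa_*|+\max_{0\le z\le z_{\max}}|F-F_*|\le C\max_{i\le M}|D(z_i)-D_*(z_i)| .\tag{14}$$

*Proof.* (a) Let $\sigma_1,\dots,\sigma_p$ be the atoms of $\mu_*$, and put $P=\prod_i(\sigma-\sigma_i)^2$.

Suppose that $L(PQ)$ were non-negative for all polynomials $Q\ge0$ on $[0,6]$, or non-positive for all of them. By Hausdorff's theorem [12], $Q\mapsto\pm L(PQ)$ would be integration against a non-negative measure on $[0,6]$. The $k$-th derivative of $P(d/dN)G_*$ at zero would then be $O(6^k)$, so this function would be entire. As a solution of a linear equation with constant coefficients and an entire source, $G_*$ would be entire too. This is false.

Hence there are multiples $P_+$ and $P_-$ of $P$, both non-negative on $[0,6]$, with
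$$L(P_+)>0>L(P_-).$$
Let $n$ be the larger of their degrees. Since $P_\pm$ vanish on the atoms of $\mu_*$, Equation (13) gives $(\kappa-\kappa_*)L(P_\pm)\ge0$. Thus $\kappa=\kappa_*$. It follows that $\int P\,d\mu=0$, so $\mu$ is supported on the $\sigma_i$. The moments of order $0,\dots,p-1$ then give $\mu=\mu_*$.

(b) All constants below are independent of the competing mixture. Since $|\kappa|\le1$ and $\mu$ has mass at most $2$, on the complex disc $\Delta=\{|N|\le1/40\}$ we have
$$|F-1|\le3(e^{6/40}-1)<\tfrac12 .$$
By Equation (1), $D$ is analytic and uniformly bounded on $\Delta$. It is also a Lipschitz function of $(F,\kappa)$ in the supremum norm on $\Delta$. Put
$$\varepsilon=\sum_{k\le n+1}\big|D^{(k)}(0)-D_*^{(k)}(0)\big| .$$

For $k\le n$, the numbers $a_k$ and $g_k$ are polynomials in these bounded derivatives. Equation (13) therefore holds up to an error $O(\varepsilon)$ for each fixed $Q$. The choices $Q=P_\pm$ give $|\kappa-\kappa_*|=O(\varepsilon)$. Consequently, the moments of $\mu-\mu_*$ up to order $n$ are $O(\varepsilon)$, and so is $\int P\,d\mu$.

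Hermite interpolation at the doubled nodes $\sigma_i$ gives
$$e^{\sigma N}=Q_N(\sigma)+P(\sigma)\,\psi_N(\sigma),\qquad\deg Q_N<2p .$$
The coefficients of $Q_N$ and the divided difference $\psi_N$ are bounded when $\sigma\in[0,6]$ and $N$ lies in a bounded set. Integrating against $\mu-\mu_*$, and using $P\ge0$, we obtain $\rho-\rho_*=O(\varepsilon)$ on bounded sets. Hence the left side of (14) is $O(\varepsilon)$, and so is $\sup_\Delta|D-D_*|$.

Suppose now that (14) fails for all $M$ and $C$. Then, for each $M$, there is a mixture with $\varepsilon_M>0$ and
$$\max_{i\le M}|D_M(z_i)-D_*(z_i)|\le\varepsilon_M/M .$$
The functions $(D_M-D_*)/\varepsilon_M$ are uniformly bounded on $\Delta$. By Montel's theorem, a subsequence converges inside $\Delta$ to an analytic function. The moduli of the derivatives of this limit at zero, up to order $n+1$, add up to one. However, the limit vanishes at every point $\ln(1+z_i)$ inside $\Delta$, and these points accumulate at zero. This is a contradiction. ∎

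By Theorem 4, this result applies to every $\Lambda$CDM or $\omega$CDM universe with positive densities and $-1\le\omega<-1/3$. Part (a) holds for any curvature.

## 8. The Residual Degeneracy Problem

Not every model is rigid. We now determine the exceptions among *finite sums of fluids*, that is, models in which $F$ is a finite sum of real exponentials. The densities may have either sign, and the barotropic factors are arbitrary.

**Theorem 7.** *A distance law is shared by two finite sums of fluids with different curvatures if and only if*
$$D^2=\mathcal U\big((1+z)^\alpha\big),\tag{15}$$
*where $\alpha\ne0$ is real, $\mathcal U(t)$ is rational, and every zero of $d\mathcal U/dt$ in $\mathbb C\setminus\{0\}$ is a double zero of $\mathcal U$. In that case every curvature occurs.*

*Proof.* Put $u=D^2$. If $u=\mathcal U(t)$ with $t=e^{\alpha N}$, Equation (2) gives
$$e^{-2N}A=\frac{4\,\mathcal U}{(\alpha t\,d\mathcal U/dt)^2},\qquad e^{-2N}B=\frac{4\,\mathcal U^2}{(\alpha t\,d\mathcal U/dt)^2}.$$
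Both expressions are regular at the poles of $\mathcal U$ in $\mathbb C\setminus\{0\}$. At a zero of $d\mathcal U/dt$ of order $k\ge1$, the first is regular only if $\mathcal U$ vanishes to order at least $2k$. That order is $k+1$, so $k=1$. Conversely, both are regular at double zeros of $\mathcal U$.

Thus $A$ and $B$ are finite exponential sums exactly when $\mathcal U$ has the stated property. Each $A+\kappa B$ is then a finite sum of fluids.

It remains to show that a degeneracy forces $u$ to be rational in a single exponential. By Equation (12), $A$ and $B$ are finite exponential sums. Let $\Gamma\subset\mathbb R$ be the group generated by $1$ and their exponents, with basis $\alpha_1,\dots,\alpha_r$. The sums with exponents in $\Gamma$ form the ring $\mathcal S$ of Laurent polynomials in $t_i=e^{\alpha_iN}$, which has unique factorization.

The element $h=2e^Nu/u'$ of its fraction field satisfies $h^2=B$, so $h\in\mathcal S$. Let $f$ be an irreducible factor of the numerator or denominator of $u$. Then $f$ does not divide $f'$. Otherwise, comparison of the extreme exponents would make $f'/f$ constant, and $f$ would be a unit. Hence $u'/u=2e^N/h$ has a simple pole along $f$, and $f$ divides $h$.

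Let $\partial_i=t_i\,\partial/\partial t_i$. The only possible poles of $\partial_iu/u$ are simple poles along these factors. Therefore
$$V_i:=\frac{\partial_iu}{u'}=\frac{\partial_iu}{u}\,\frac{h}{2e^N}\in\mathcal S .$$

Expand $u=B/A$ as a series $\sum u_\gamma e^{\gamma N}$ in decreasing exponents. The operator $d/dN$ multiplies each term by $\gamma$, while $\partial_i$ multiplies it by the $i$-th coordinate $\gamma_i$ of $\gamma$. Every exponent of $\partial_iu$ is thus an exponent of $u'$, so $V_i$ has no positive exponents. Expansion in increasing exponents shows that it has no negative ones.

So $V_i$ is constant, and $\gamma_i=V_i\gamma$ whenever $u_\gamma\ne0$. All exponents of $u$ therefore lie in a cyclic group $\alpha\mathbb Z$, with $\alpha$ primitive in $\Gamma$. In a basis that begins with $\alpha$, the function $u$ depends on $t_1$ alone, which gives (15). ∎

Exceptions occur even among positive mixtures containing dust and a cosmological constant. Let $0<p<1$, $b=1-p$ and $t=\sqrt{1+z}$. The flat model $F=(b+pt)^6$ contains seven fluids, with $\omega=-1,-5/6,\dots,0$. Its distance law is
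$$D=\frac1b\left[\frac{t^2}{(b+pt)^2}-1\right].$$
Here $G=FD^2-t^4$ is a polynomial of degree six in $t$. For all small $\kappa$ of either sign, $F+\kappa G$ is again a positive density made of the same seven fluids, and it gives the same distances. The hypothesis on the zeros in Theorem 3 therefore cannot be omitted.

## 9. Conclusions and Perspectives

We have extended the cosmographic selection criterion of [1] from individual flat models to all mixtures of fluids with arbitrary curvature. The criterion is necessary and sufficient at every order. For a flat $\Lambda$CDM universe with $\Omega_m\simeq0.3$, it determines both the geometry and the fluid content at the lerk order, and no earlier. For every finite rigid mixture, finitely many distances determine the curvature and the Hubble rate in a Lipschitz stable way. Within the class of finitely branched models, the complete series fixes the curvature of the $\Lambda$CDM, $\omega$CDM, CPL, flat Chaplygin and flat DGP models listed in Theorem 4.

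These results have definite limits. The finite-order statements need non-negative densities and constant barotropic factors. They do not contradict [2,6], where $\omega(z)$ is a free function. Likewise, they do not remove the degeneracy between DE and $f(\mathcal R)$ or $f(\mathcal T)$ gravity with a free Lagrangian. The constants in Equation (14) come from a compactness argument and are not explicit. We have performed no fit to data, and snap and lerk are still poorly measured, so we claim no new observational bound.

A natural next step is to compute the constants in Equation (14) for the redshifts of a real survey. This would show what precision is needed for supernovae alone to constrain the curvature of an arbitrary mixture.
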